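\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\la}{\lambda}\newcommand{\ka}{\kappa}\newcommand{\si}{\sigma}
\newcommand{\tht}{\theta}\newcommand{\z}{\zeta}\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}\newcommand{\vphi}{\varphi}\newcommand{\om}{\omega}
\newcommand{\nf}{\infty}\newcommand{\pt}{\partial}
\newcommand{\wti}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\cT}{{\cal T}}\newcommand{\cS}{{\cal S}}\newcommand{\cD}{{\cal D}}
\newcommand{\pf}{\noindent{\bf Proof :}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{\bf Sextic birth and death processes and a crystallographic
restriction for Nevanlinna matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

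\begin{document}
\maketitle

\begin{abstract}
\noindent We study indeterminate birth and death processes whose rates are rational
functions of $n$ of degree $p$. Explicit Nevanlinna matrices were known for some
cubic and quartic rates. We compute the Nevanlinna matrix of a one-parameter family
of degree six, and we prove that the list of degrees is now complete. The two entire
functions which determine the N-extremal measures can be trigonometric in $z^{1/p}$,
or have zeros with equally spaced $p$-th roots up to rapidly decreasing errors,
if and only if $p=3$, $4$ or $6$. The obstruction is arithmetic, and is obtained by
reducing the recurrence relation modulo a large prime.
\end{abstract}

\section{Introduction}
Few indeterminate birth and death processes with rates of polynomial growth have
been solved. Berg and Valent \cite{BV},\cite{Va1} computed the Nevanlinna matrix for
some quartic rates, and Gilewicz, Leopold, Ruffing and Valent \cite{GLV},\cite{GLRV}
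did so for some cubic rates. For polynomial rates of any degree, Valent \cite{Va2}
conjectured the order and the type of this matrix. The order was obtained by Romanov
\cite{Ro}, and the type by Bochkov \cite{Bo} after work of Berg and Szwarc \cite{BS}.
These results concern the leading growth. They do not say whether the cubic and
quartic processes have solvable counterparts in higher degree, which is the
question treated here.

Let $p$ be the degree of the rates and $\z=z^{1/p}$. The N-extremal measures are
determined by two elements $\wti B$ and $D$ of the Nevanlinna matrix, whose zeros are
the Friedrichs and the Krein spectrum. The basic cubic and quartic examples have both
of the following properties.
\begin{itemize}
\item[(T)] Each of $\wti B$ and $D$ is a power of $\z$ times a finite linear
combination of exponentials $e^{a\z}$.
\item[(S)] For each of $\wti B$ and $D$ there are constants $\tau>0$ and $\tau'$ such
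that the successive zeros $x_n$ satisfy $x_n^{1/p}=\tau n+\tau'+O(n^{-M})$ for every $M$.
\end{itemize}
Our main result is

\begin{thm}\label{main}
Let $p\geq3$ be an integer. The following statements are equivalent.
\begin{enumerate}
\item Some indeterminate birth and death process with rational rates of degree $p$
has property {\rm (T)}.
\item Some indeterminate birth and death process with rational rates of degree $p$
has property {\rm (S)}.
\item $p=3$, $4$ or $6$.
\end{enumerate}
\end{thm}

No bound is imposed on the number of zeros and poles of the rates, and nothing is
assumed about generating functions. The degree six, which to our knowledge is new, is
realized by the process
\[(P6):\quad \la_n=\om(6n+c+3),\qquad \mu_n=\om(6n+c)(1-\de_{n0}),\qquad c>1,\]
where
\[\om(N)=\frac{N^2(N^2-1)^2(N^2-4)}{4N^2-9}.\]
We compute its whole Nevanlinna matrix. It has property (S) for every $c$, and
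property (T) for $c=2$.

The construction of $P6$ is a tridiagonalization in the sense of Ismail and Koelink
\cite{IK}. The negative part of the theorem uses a formal version of the ladder
operators of Chen and Ismail \cite{CI}, and the analogue for recurrences of the
$p$-curvature of a differential equation \cite{Ka}.

The article is organized as follows. Section 2 fixes the notation and reduces (T) and
(S) to one asymptotic condition. Section 3 introduces the special functions with which
$P6$ is solved in Section 4. For general rational rates, Section 5 constructs two
formal solutions, and Section 6 shows what the asymptotic condition implies for them.
Section 7 reduces these consequences modulo a prime and completes the proof.

\section{Birth and death processes and their Nevanlinna matrices}
Let $\la_n>0$ and $\mu_{n+1}>0$ for $n\geq0$, with $\mu_0=0$. The polynomials of the
process are defined by $F_{-1}=0$, $F_0=1$ and
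\[(\la_n+\mu_n-z)F_n(z)=\mu_{n+1}F_{n+1}(z)+\la_{n-1}F_{n-1}(z).\]
Put
\[\pi_n=\frac{\la_0\cdots\la_{n-1}}{\mu_1\cdots\mu_n},\qquad d_n=\frac1{\la_n\pi_n},
\qquad y=-z,\qquad \de=y\frac{\pt}{\pt y}.\]
The process is called indeterminate when its Stieltjes moment problem is, that is,
when $\sum\pi_n$ and $\sum d_n$ converge. Then the solutions of
\begin{equation}\label{string}
f_{n+1}=f_n+d_nJ_n,\qquad J_n=J_{n-1}+y\pi_nf_n,\qquad n\geq0,
\end{equation}
have limits $f_\nf$ and $J_\nf$, locally uniformly in $y$. The modified Nevanlinna
matrix of \cite{Va1},\cite{GLRV} consists of these limits:
\begin{equation}\label{nev}
\begin{array}{lcl}
(f_0,J_{-1})=(1,0)&\Longrightarrow&(f_\nf,J_\nf)=(-\wti B(z),-D(z)),\\[1mm]
(f_0,J_{-1})=(0,1)&\Longrightarrow&(f_\nf,J_\nf)=(\wti A(z),C(z)).
\end{array}
\end{equation}
The functions $\wti B$ and $D$ have order at most $1/2$, and their zeros are simple and
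nonnegative, see \cite{Ak},\cite{BV}. Except in Section 4, $(f_n,J_n)$ will denote the
first solution, for which $f_n=F_n(-y)/\pi_n$. It satisfies
\begin{equation}\label{cd}
f_n\,\de J_n-J_n\,\de f_n=y\sum_{k\leq n}\pi_kf_k^2 .
\end{equation}

We say that the rates are rational of degree $p$ if $\la_n=\la(n)$ and $\mu_n=\mu(n)$
for large $n$, where $\la(x)$ and $\mu(x)$ are rational functions with a pole of order
$p$ at infinity. Indeterminacy forces their leading coefficients to be equal, and in
general arguments we rescale $z$ to make them $1$. We then have
\[d_n\asymp n^{-1-\ka},\qquad \pi_n\asymp n^{-1-\ka'},\qquad \ka,\ka'>0,\qquad
\ka+\ka'=m\equiv p-2.\]

\begin{lem}\label{crude}
For $y\geq1$ the sequences $f_n$ and $J_n$ increase, and $J_n=O(yf_n)$. For fixed
integers $L,k\geq1$, for $n\geq1$ and for $0\leq n_0\leq 2y^{1/m}$,
\[f_n=O\left((n^m/y)^Lf_{4^Ln}\right),\qquad \frac{J_\nf}{f_\nf}\asymp y^{\ka/m},\qquad
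y\sum_{n>n_0}\pi_n\frac{f_n^2}{n^k}\asymp y^{-k/m}f_\nf J_\nf.\]
\end{lem}

\pf The first statements follow from (\ref{string}). Summing (\ref{string}) gives
$J_{2n}\gtrsim yn^{-\ka'}f_n$ and $f_{4n}\gtrsim n^{-\ka}J_{2n}$, and we iterate $L$
times. Next $J_n\lesssim n^{\ka}f_\nf$ and $J_\nf-J_n\lesssim yn^{-\ka'}f_\nf$. The
choice $n\asymp y^{1/m}$ gives $J_\nf\lesssim y^{\ka/m}f_\nf$. Since
$f_\nf-f_n\lesssim n^{-\ka}J_\nf$, we get $f_n\geq f_\nf/2$ once $n$ exceeds a large
multiple of $y^{1/m}$. This gives both lower bounds. The upper bound for the last sum
follows from $f_n\lesssim f_\nf\min(1,(n^m/y)^L)$ with $L$ large. \qed

\begin{prop}\label{propE}
Each of {\rm (T)} and {\rm (S)} implies asymptotic expansions, as $y\to+\nf$, of the form
\begin{equation}\tag{E}
\de\ln f_\nf\sim\si y^{1/p}+\sum_{j\geq0}a_jy^{-j},\qquad
\de\ln J_\nf\sim\si y^{1/p}+\sum_{j\geq0}a'_jy^{-j}.
\end{equation}
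\end{prop}

\pf Under (T), each function is a power of $y$ times an exponential sum in $y^{1/p}$.
If two exponents had the maximal real part, the sum would have infinitely many zeros in
a half-strip around the positive axis \cite[Chapter VI]{Le}. This is excluded, because
the zeros in $y$ are nonpositive. So one exponential dominates, and the expansion follows.

Under (S), Hadamard's theorem shows that each left-hand side is $\sum y/(y+x_n)$. A
zero at the origin contributes $1$, and the others contribute
\[\frac1{2\pi i}\int_{{\rm Re}\,s=1/2}\frac{\pi y^s}{\sin\pi s}\sum x_n^{-s}\,ds.\]
The Dirichlet series is $\tau^{-ps}$ times a Hurwitz zeta function of $ps$, plus an
entire function, with polynomial growth in vertical strips. Moving the contour to the
left, we meet only simple poles, at $s=1/p,\,0,\,-1,\ldots$

In both cases the two values of $\si$ agree by Lemma \ref{crude}. \qed

\section{Background material}
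In this section and the next, $\z=z^{1/6}$. The trigonometric functions of order six are
\begin{equation}\label{sigma}
\si_l(u)=\sum_{n\geq0}(-1)^n\frac{u^{6n+l}}{(6n+l)!}=\frac16\sum_{j^6=-1}j^{-l}e^{ju},
\qquad l=0,\ldots,5.
\end{equation}
For $0\leq u\leq1$ we put
\[\tht(u)=\int_0^u\frac{dv}{(1-v^6)^{2/3}},\qquad
\tht_0=\tht(1)=\frac{\Gamma(1/6)\Gamma(1/3)}{6\sqrt\pi},\qquad
\wh\tht(u)=\tht_0-\tht(u).\]
The role played by the powers of $u$ in the cubic case \cite{GLRV} is taken by
\[\vphi_N(u)=u^{N+1}\,{}_2F_1\left(\frac{N+1}6,\frac{N+4}6;\frac N3+\frac32;u^6\right).\]

\begin{lem}\label{gegen}
With $\displaystyle g_N=\frac{(N+1)(N+5)}{(2N+3)(2N+9)}$ and $(a)_3=a(a+1)(a+2)$ we have
\begin{align}
u^{-3}\vphi_N&=\vphi_{N-3}+g_N\vphi_{N+3},\label{ge1}\\
\pt_\tht^3\vphi_N&=(N-1)_3\,\vphi_{N-3}-(N+2)_3\,g_N\vphi_{N+3}.\label{ge2}
\end{align}
\end{lem}

\pf Comparing the coefficients of each power of $u$ gives identities which are rational
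in $N$. It is therefore enough to take $N=-3n-1$, $n\geq1$. Then $\vphi_N$ is the monic
Gegenbauer polynomial of degree $n$ in $s=u^{-3}$ for the weight $(1-s^2)^{-2/3}$ on
$(-1,1)$. Relation (\ref{ge1}) is its recurrence relation, so
$g_N=\|\vphi_N\|^2/\|\vphi_{N+3}\|^2$. With $\nabla=(1-s^2)^{2/3}\pt_s$,
\[\pt_\tht^3=-27\nabla^3=-27(1-s^2)^2\pt_s^3+108s(1-s^2)\pt_s^2-(60s^2-36)\pt_s.\]
This operator reverses parity and maps $s^n$ to $(N-1)_3s^{n+1}+\cdots$. It is
skew-symmetric on polynomials, because $\nabla P$ and $\nabla^2P$ vanish at $s=\pm1$
for every polynomial $P$. These facts give (\ref{ge2}). \qed

\section{The Nevanlinna matrix of the sextic process}
For $N>-2$ and $l=1,4$ let us define
\[\cS_l(z;N)=\int_0^1\vphi_N(u)\,\frac{\si_l(\z\wh\tht(u))}{\z^l}\,d\tht(u)\ \Big/
\int_0^1\vphi_N(u)\,\wh\tht(u)\,d\tht(u),\]
and for $N>1$
\begin{equation}\label{MN}
M_N=\frac{2N+3}{36(N+1)(N+2)}\,
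\frac{\Gamma(\frac{N+2}6)\,\Gamma(\frac{N+3}6)^2\,\Gamma(\frac{N+4}6)}
{\Gamma(\frac{N+5}6)\,\Gamma(\frac{N+6}6)^2\,\Gamma(\frac{N+7}6)}.
\end{equation}

\begin{prop}\label{matrix}
The process $P6$ is indeterminate, and its modified Nevanlinna matrix is
\[\begin{array}{ll}
\wti A(z)=M_c\,\cS_4(z;c),&\qquad C(z)=\cS_1(z;c),\\[2mm]
\wti B(z)=-\cS_1(z;c-3),&\qquad D(z)=z\,\cS_4(z;c-3)/M_c.
\end{array}\]
For $c=2$ we have $\vphi_{-1}=1$, and therefore
\begin{equation}\label{c2}
\wti B(z)=-\frac{2\,\si_2(\z\tht_0)}{(\z\tht_0)^2},\qquad
D(z)=\frac{2\,\z\,\si_5(\z\tht_0)}{M_2\,\tht_0^2}.
\end{equation}
\end{prop}

\pf Let $k^2=-z$ and
\[S(w)=\sum_{j\geq0}\frac{k^jw^{3j+1}}{(3j+1)!}
=\frac{\si_1(\z w)}\z+k\frac{\si_4(\z w)}{\z^4},\qquad
K_N(k)=\int_0^{\tht_0}\vphi_N\,S(\tht_0-\tht)\,d\tht.\]
Then $S'''=kS$ and $S(0)=S''(0)=0$. At $u=1$ the exponents of $\vphi_N$ are $0$ and
$2/3$, and $\wh\tht^{\,3}$ is a local coordinate. Hence $\vphi_N$ is a power series in
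$\wh\tht$ without linear term. For $N>1$ we may thus multiply (\ref{ge2}) by
$S(\tht_0-\tht)$ and integrate by parts three times, with no boundary terms:
\begin{equation}\label{Krec}
kK_N=(N-1)_3K_{N-3}-(N+2)_3\,g_NK_{N+3}.
\end{equation}
We have $K_N(0)>0$ for $N>-1$, and hence for $N>-2$ by (\ref{Krec}). Put
$E_N=K_N(k)/K_N(0)$ and $M'_N=K_N(0)/((N-1)_3K_{N-3}(0))$. Since
$\om(N+3)=(N+2)_3^2\,g_N$, relation (\ref{Krec}) and its value at $k=0$ give
\begin{equation}\label{Erec}
E_{N-3}-E_{N+3}=kM'_NE_N,\qquad M'_NM'_{N+3}=\frac1{\om(N+3)}.
\end{equation}

For $N>-1$ the function $\vphi_N(u)/u^{N+1}$ increases, so the integrals concentrate at
$u=1$ as $N\to\nf$. Hence $E_N\to1$, and (\ref{ge1}) gives
\[K_N(0)(1+o(1))=K_{N-3}(0)+g_NK_{N+3}(0).\]
By (\ref{Krec}) the two terms on the right are asymptotically equal, so
$M'_N\sim2/N^3$. The function (\ref{MN}) has the same asymptotics and satisfies the
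second relation in (\ref{Erec}). So $M'_N/M_N$ has period $6$ and tends to $1$, that is,
$M'_N=M_N$.

It follows that $\pi_n=M_{6n+c}/M_c$ and $d_n=M_cM_{6n+c+3}$, and both are summable. By
(\ref{Erec}),
\[f_n=E_{6n+c},\qquad J_n=-kE_{6n+c+3}/M_c\]
solves (\ref{string}), with limit $(1,-k/M_c)$. We separate the parts which are even and
odd in $k$. The solution with limit $(1,0)$ starts from
$(f_0,J_{-1})=(\cS_1(z;c),\,z\cS_4(z;c-3)/M_c)$. The solution with limit $(0,1)$ starts
from $(-M_c\cS_4(z;c),\,\cS_1(z;c-3))$. The matrix with these two columns has
determinant $1$, and its inverse gives (\ref{nev}). \qed

\begin{prop}\label{spec}
The process $P6$ has property {\rm (S)}. Up to rapidly decreasing errors, the large
zeros of $\wti B$ and of $D$ are respectively
\[\left[\frac{2\pi}{\tht_0}\left(n+\frac12+\frac c6\right)\right]^6
\qquad\mbox{and}\qquad\left[\frac{2\pi}{\tht_0}\left(n+\frac c6\right)\right]^6,\]
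where $n$ runs through all large integers.
\end{prop}

\pf Near $\tht=0$ the function $\vphi_{c-3}$ is $\tht^{c-2}$ times a real power series in
$\tht^6$. For $j=e^{\pm i\pi/6}$, Watson's lemma gives
\[\int_0^{\tht_0}\vphi_{c-3}\,e^{-j\z\tht}d\tht\sim
\Gamma(c-1)(j\z)^{1-c}\Big(1+\sum_{r\geq1}b_rz^{-r}\Big),\]
with the same $b_r$ for both signs. In a half-strip around the positive $\z$ axis the
other four exponentials in (\ref{sigma}) are bounded. There $\cS_l(z;c-3)$ is, for large
$\z$, a nonvanishing factor times
\[\cos\left(\frac{\z\tht_0}2-\frac{\pi(c+l-1)}6\right)+O(\z^{-M}),\]
and Rouch\'e's theorem applies. \qed

For $p=3$, properties (T) and (S) hold for the processes of \cite{GLV}, which are the
case $c=0$ of \cite{GLRV}. For $p=4$ they hold for the process of \cite{BV}. In these
cases $\wti B$ and $D$ are powers of $\z$ times single trigonometric functions of order
$3$ or $4$. Thus statement 3 of Theorem \ref{main} implies the other two. By Proposition
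\ref{propE}, it remains to show that (E) is impossible for $p=5$ and for $p\geq7$.

\section{Two formal solutions}
We return to general rational rates of degree $p$, and replace $n$ by a variable $x$. We
write $g^+(x)=g(x+1)$. This shift and the derivative $\pt_x$ are always taken at fixed
$y$. Put
\[\xi=\frac y{x^p}=t+\frac1t-2,\qquad \rho=t-\frac1t,\qquad
\eta=\frac y{\la^+},\qquad e=\frac{\mu^+}{\la^+}=1-\frac{1+\ka}x+\cdots.\]
Functions of $t$ are expanded at $t=1$ in powers of $\xi^{1/2}$, with
$t=1+\xi^{1/2}+\cdots$. A star denotes the involution $t\to1/t$, that is
$\xi^{1/2}\to-\xi^{1/2}$. The words even and odd, applied to such functions, refer to it.

Let $R$ be the ring generated by $1/(2p)$ and by the coefficients of the monic numerators
and denominators of $\la$ and $\mu$. It is finitely generated, and it contains the
Laurent coefficients at infinity of $\la^{\pm1}$ and $\mu^{\pm1}$.

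\subsection{The ratio of consecutive polynomials}
The quantity $h_n=d_nJ_n/f_n=f_{n+1}/f_n-1$ satisfies, for large $n$,
\begin{equation}\label{ric}
h^+=\eta+\frac{e\,h}{1+h},\qquad\mbox{and hence}\qquad
\de h^+=\eta+\frac{e\,\de h}{(1+h)^2}.
\end{equation}

\begin{lem}\label{wkb}
Equation {\rm (\ref{ric})} has a formal solution $h=t-1+\sum_{k\geq1}H_k(t)x^{-k}$ with
$H_k\in R[t^{\pm1},(t^2-1)^{-1}]$. The function $H_k/t$ is regular at $t=0,\nf$. Its
poles at $t=1$ and $t=-1$ have order at most $k-1$ and $3k-1$. Put
\[U=\de\ln(1+h)=\sum_{k\geq0}U_k(t)x^{-k},\qquad U_0=\xi/\rho.\]
Given $M$ and $C$, sufficiently long partial sums of $h$ and $U$, taken at $x=n$ and
$t>1$, differ from $h_n$ and $\de\ln(1+h_n)$ by $O(y^{-M})$, uniformly for
$y^{1/(3p)}\leq n\leq Cy^{1/(p-1)}$.
\end{lem}

\pf The shift is determined by $t^++1/t^+-2=\xi(1+1/x)^{-p}$, which Hensel's lemma solves
over the stated ring. Each power of $1/x$ in a shift raises the order of a pole at $t=-1$
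by at most two, and does not raise it at $t=0,1,\nf$. The coefficient of $x^{-k}$ in
(\ref{ric}) expresses $(1-t^{-2})H_k$ through the earlier terms. The formal statements
follow by induction.

Let $\wti h$ be the sum up to $k=K$, and let $\epsilon=t/(x(t-1))$, so that
$1/x=\epsilon(1-1/t)$. By the bounds on the poles, the quotient of the two sides of the
first relation (\ref{ric}), evaluated on $\wti h$, is analytic in $(1/t,\epsilon)$ near
$[0,1]\times\{0\}$. It is therefore $1+O(\epsilon^K)$, uniformly for $t>1$. For
$y^{1/(4p)}\leq n\leq 2Cy^{1/(p-1)}$ we have $\epsilon=O(y^{-1/(4p)})$.

For $h>0$, the map $\ln h\mapsto\ln h^+$ has derivative between $0$ and
$\min(1,\mu^+/y)$. We start at $n\asymp y^{1/(4p)}$, where
$h_n\asymp\wti h\asymp y/n^p$. The first steps divide the initial error by an arbitrarily
large power of $y$, and the later errors are not amplified. This proves the estimate for
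$h_n$. It may be differentiated by interpolation in $\ln y$, because the second
derivatives are $O(n)$. Indeed $f_n$ is a polynomial of degree $n$ with negative zeros,
so $0\leq\de^2\ln f_n\leq n$. \qed

\subsection{The ladder relations}
We now try to express $\de h$ and $\de\ln f$ by polynomials in $h$:
\[q(h)=\ga(1+h)-2\al h-\be h^2,\qquad s(h)=\al-\ga/2+\be h.\]
Suppose that $\al,\be,\ga$, which depend on $x$ and $y$, satisfy
\begin{equation}\label{lad}
\begin{array}{ll}
e\be^+=\be-2\al,&\qquad(a)\\[1mm]
\ga^+-e\ga=\eta\left(1+\nu+\al+\al^++\frac12(\ga-\ga^+)\right),&\qquad(b)\\[1mm]
\al^+-\al=\frac12(\ga+\ga^+)-\eta\be^+,&\qquad(c)
\end{array}
\end{equation}
where $\nu(x)$ is a correction term. Comparing powers of $h/(1+h)$ one checks that,
whenever $h^+=\eta+eh/(1+h)$,
\begin{equation}\label{qs}
q^+(h^+)=\eta(1+\nu)+\frac{e\,q(h)}{(1+h)^2},\qquad s^+(h^+)-s(h)=\frac{q(h)}{1+h}.
\end{equation}

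Let $\cT$ be the ring of real formal sums of monomials $y^jx^{-i}$, with integers
$i\geq0$ and $j\leq i/p$. These monomials are the products of $\xi$, $1/x$ and $1/y$. We
give $y^jx^{-i}$ the {\em weight} $i-mj$. The three generators then have weights $2$, $1$
and $m$, and $\cT$ has finitely many monomials of each weight.

\begin{lem}\label{ladder}
There is a series $\nu=\sum_{k\geq1,\ m\nmid k}\nu_kx^{-k}$ for which {\rm (\ref{lad})}
has a solution with $\al\in\cT$, $\be\in x\cT$ and $\ga\in x\xi\cT$.
\end{lem}

\pf We allow in $\al$ only monomials with $i=0$ or $i\geq m$. Since $\ka,\ka'>0$,
equations $(a)$ and $(b)$ determine $\be$ and $\ga$ from $\al$ and $\nu$, weight by
weight. Up to higher weights, a monomial $w=y^jx^{-i}$ of $\al$ contributes
$2xw/(\ka+i)$ to $\be$ and $-2x\xi w/(\ka'+i)$ to $\ga$.

Let $v=yx^{-m}$, which has weight $0$. The difference of the two sides of $(c)$,
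multiplied by $x$, lies in $v\cT$. Up to higher weights, $w$ contributes to it
\[(c_iv-i)\,w,\qquad c_i=\frac2{\ka+i}+\frac2{\ka'+i}>0,\]
and a monomial $x^{-k}$ of $1+\nu$ contributes $vx^{-k}/(\ka'+k)$.

The monomials of weight $k$ in $\cT$ form a chain $w_0,vw_0,\ldots,v^rw_0$, where $w_0$
has $0\leq i<m$. The contributions of $vw_0,\ldots,v^rw_0$ span a hyperplane of the
weight $k$ part of $v\cT$, and this hyperplane contains no monomial. If $m\mid k$, then
$w_0$ has $i=0$ and supplies the missing direction. Otherwise $\nu_k$ supplies it. So
$(c)$ can be solved weight by weight. \qed

We denote by $\al_\nf(y)$ the part of $\al$ which is independent of $x$. It is a power
series in $1/y$.

\section{Consequences of the asymptotic condition}
Throughout this section we assume (E).

\begin{prop}\label{nuzero}
We have $\nu=0$. Given $M$, truncate $\al,\be,\ga$ at a sufficiently high weight, and let
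$n_1=4^L\lceil y^{1/(p-1)}\rceil$ with $L$ sufficiently large. Then
\begin{equation}\label{match}
\de\ln f_n=s(h_n)+\de\ln f_\nf-\al_\nf+O(y^{-M}),\qquad n\geq n_1.
\end{equation}
\end{prop}

\pf Let $n_0=\lceil y^{1/(p-1)}\rceil$. For $n\geq n_0$ the three generators of $\cT$ are
at most $y^{-1/(p-1)}$, and $n\xi\leq1$. We truncate $\al,\be,\ga,\nu$ so that the three
equations (\ref{lad}) hold with errors $O(y^{-M-2})$ multiplied by $1$, $\xi$ and $n\xi$
respectively. Put
\[Z_n=\frac{f_n^2}{d_n}\left(\de h_n-q(h_n)\right),\qquad r_n=d_n+\pi_n+n^{1-p}.\]
From (\ref{ric}), (\ref{qs}) and $h_n=O(yd_n)$ we obtain
\begin{equation}\label{Z}
Z_{n+1}-Z_n=-y\pi_{n+1}\nu(n)f_{n+1}^2+O(y^{-M}r_nf_{n+1}^2),
\end{equation}
and $\sum r_n<\nf$. By (\ref{cd}), $Z_{n_0}=O(y^2f_{n_0}^2)$, which is
$O(y^{-M}f_{n_1}^2)$ by Lemma \ref{crude}. As $n\to\nf$ with $y$ fixed,
$\ga/d_n=O(n^{-\ka'})$ and $\be d_n=O(n^{-\ka})$. Therefore
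\[Z_\nf=f_\nf J_\nf\left(\de\ln(J_\nf/f_\nf)+2\al_\nf\right),\qquad s(h_n)\to\al_\nf.\]

Suppose that $\nu_k$ is the first nonzero coefficient of $\nu$, and take $M>k/m$. Summing
(\ref{Z}) and using Lemma \ref{crude}, we get
\[\left|\de\ln(J_\nf/f_\nf)+2\al_\nf\right|\asymp y^{-k/m}.\]
By (E), the quantity on the left has an expansion in integer powers of $y$. Since
$m\nmid k$, this is impossible. So $\nu=0$.

Now (\ref{Z}) gives $Z_n=O(y^{-M}f_n^2)$ for $n\geq n_1$. By the second relation
(\ref{qs}), the increments of $\de\ln f_n-s(h_n)$ are then $O(y^{-M}r_n)$. Summing them
from $n$ to infinity gives (\ref{match}). \qed

From now on $h$ is the formal solution of Lemma \ref{wkb}. We define the formal series
\[\Theta=s(h)=\sum_{k\geq0}\Theta_k\,x^{1-k}.\]
Each $\Theta_k$ is a Laurent series in $\xi^{1/2}$ with no power below $\xi^{-k/2}$.

Since $\nu=0$, the difference $\Delta=\de h-q(h)$ satisfies $(1+h)^2\Delta^+=e\Delta$. Its
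leading coefficient in $1/x$ would be annihilated by $t^2-1$. Hence $\de h=q(h)$, and
likewise $\de h^*=q(h^*)$. Together with (\ref{qs}) this gives
\begin{align}
\Theta^+-\Theta&=U,\label{T1}\\
\Theta+\Theta^*=-\de\ln(h-h^*),\qquad\Theta-\Theta^*&=\be(h-h^*),\label{T2}\\
\Theta^2+\be\,\de h&=(\al-\ga/2)^2+\be\ga.\label{T3}
\end{align}
With the Bernoulli numbers $B_k$, relation (\ref{T1}) can be written
\begin{equation}\label{EM}
\Theta=\sum_{k\geq0}I_k\,x^{1-k}+\sum_{k\geq1}\frac{B_k}{k!}\,\pt_x^{k-1}U,\qquad
(1-k-p\,\xi\pt_\xi)I_k=U_k.
\end{equation}
In general $I_k$ would be an incomplete beta function. Condition (E) prevents this.

\begin{prop}\label{rational}
For $k\geq1$, the series $I_k$ and $\Theta_k$ are rational functions of $t$. Their poles
lie at $t=0,\pm1,\nf$ and have order $O(k)$.
\end{prop}

\pf By its differential equation, $I_k$ converges near $\xi=0$ and continues along
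$\xi>0$. Near $\xi=\nf$ it has the form
\[I_k=(c_k+c'_k\ln\xi)\,\xi^{(1-k)/p}+\mbox{a power series in }1/\xi,\]
where $c_k'=0$ unless $(1-k)/p$ is an integer.

Let $\Theta^{(K)}$ be a long partial sum of $\Theta$. At $n=n_1$ we have $\xi\asymp1/n$,
so $x^{-k}\Theta_k=O(n^{-k/2})$. Lemma \ref{wkb} then gives
$s(h_{n_1})=\Theta^{(K)}(n_1,y)+O(y^{-M})$. We insert this in (\ref{match}) and sum the
increments $\de\ln(1+h_n)$ downwards from $n_1$, using Lemma \ref{wkb} and the
Euler--Maclaurin formula. The result is
\begin{equation}\label{match2}
\de\ln f_n=\Theta^{(K)}(n,y)+\de\ln f_\nf-\al_\nf+O(y^{-M}),\qquad
y^{1/(3p)}\leq n\leq n_1.
\end{equation}

Take $y=n^{2p}u$ with $1\leq u\leq2$. The zeros of $F_n$ are $O(n^p)$. Up to
$O(y^{-M})$, the left-hand side of (\ref{match2}) is therefore a polynomial in $1/y$ of
bounded degree, with coefficients depending on $n$. By (E), the same is then true of
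\[\si y^{1/p}+\sum_{k\leq K}(c_k+c'_k\ln y)\,y^{(1-k)/p}.\]
The functions $u^a$ and $u^a\ln u$ are linearly independent on $[1,2]$, and $M$ is
arbitrary. So all $c_k'$ vanish, and $c_k=0$ whenever $k\geq1$ and $(1-k)/p$ is not an
integer. Thus $I_k$ is meromorphic at $\xi=\nf$ for $k\geq1$.

The even part of $I_k$ is rational, by (\ref{T2}) and (\ref{EM}). The odd part, multiplied
by $\rho$, is meromorphic in $\xi$ at $0$, and its continuation along the positive axis is
meromorphic at $\nf$. Its only other singular point is $\xi=-4$, so it is single valued.
The differential equation shows that all its singularities are poles of order $O(k)$.
Hence it is rational. \qed

\section{Reduction modulo a prime}
Assume that (E) holds and that $p=5$ or $p\geq7$. Define
\[b=\frac{p-1}2\quad(p\mbox{ odd}),\qquad b=\frac p2-1\quad(4\mid p),\qquad
b=\frac p2-2\quad(p\equiv2\bmod4).\]
Then $b$ is prime to $p$, and $1<b<p/2$. By Dirichlet's theorem there are arbitrarily
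large primes $\ell$ for which
\[N_1=\frac{b\ell-1}p\]
is an integer, and an even integer if $p$ is even. We take such a prime, as large as
needed. All implied constants below are independent of $\ell$.

Since $R$ is finitely generated, $\ell$ is not invertible in it. So $R$ lies in a
valuation ring of $\mathbb C$ whose residue field has characteristic $\ell$. A series is
called integral if its coefficients lie in this ring.

We give $\xi^ax^{-k}$ the {\em order} $k$, so that $y$ has order $-p$. Only terms of order
at most $10\ell$ and of degree $O(\ell)$ in $\xi$ will be needed. In this range of orders
all poles at $\xi=0$ have order $O(\ell)$. We may therefore discard throughout the terms
of order above $10\ell$ and those of degree above $\ell^{3/2}$ in $\xi$.

\subsection{The reduction of $\ell\,\Theta$}

\begin{lem}\label{W}
The series $\ell\Theta$ is integral. Its reduction $W$ is odd and satisfies
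\begin{equation}\label{Weq}
W^+=W,\qquad\pt_xW=\sum_{a=0}^{\ell-1}U(x+a).
\end{equation}
Moreover $W^2$ contains no positive power of $x$, and its part independent of $x$ is the
square of a power series in $1/y$.
\end{lem}

\pf The series $h$, $U$ and $(h-h^*)^{\pm1}$ are integral, and so is the even part of
$\Theta$ by (\ref{T2}). In (\ref{EM}), the series $\pt_x^{k-1}U/(k-1)!$ is integral, and
so is $\ell B_k/k$ by the von Staudt--Clausen theorem. The series $\ell I_0$ is integral,
because the new denominators $1-p(i+\frac12)$ are not divisible by $\ell^2$ in the range
considered.

For $k\geq1$, we expand the odd part of $I_k$ at $\xi=-4$, in half-integer powers of
$\xi+4$. After multiplication by the integral series $(-\xi/4)^{(k-1)/p}$, it is the
termwise primitive of an integral series. So its first $O(\ell)$ coefficients become
integral when multiplied by $\ell$. By Proposition \ref{rational}, this odd part is
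$\rho^{-r}$ times a polynomial in $\xi$, where $r$ and the degree are $O(\ell)$. Those
first coefficients determine the polynomial, so $\ell$ times the polynomial is integral.

Thus $\ell\Theta$ is integral. By (\ref{T2}), $\Theta=s(h)$ and $\de h=q(h)$, so are
$\ell\be$, $\ell\ga$ and $\ell\al$. Relations (\ref{Weq}) follow from (\ref{T1}), since
$\Theta(x+\ell)-\Theta(x)$ reduces to $\pt_xW$ by Taylor's formula. Finally, multiply
(\ref{T3}) by $\ell^2$ and reduce. The left-hand side becomes $W^2$. On the right, $\ga$
and $\be\ga$ contain only negative powers of $x$, and so does $\al-\al_\nf$. \qed

\subsection{The transfer matrix over one period}
We now work over the residue field. Put
\[X=x^\ell-x+x_0,\qquad\Xi=\frac{y^\ell}{X^p}=T_0+\frac1{T_0}-2,\qquad
\varrho=T_0-\frac1{T_0},\qquad\cD=\Xi\pt_\Xi.\]
Here $T_0$ is the root with leading term $t^\ell$, and the constant $x_0$ is chosen below.
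Note that $\de\Xi=0$ and $\Xi/\varrho=\frac12\Xi^{1/2}(1+O(\Xi))$.

A series invariant under the shift is a series in $X$ and $y$. Indeed, its term of lowest
order is annihilated by $\pt_x$, so it depends only on $x^\ell$ and $y$. We replace
$x^\ell$ by $X$ in this term, subtract it, and repeat. On such series $\pt_x=-\pt_X$, and
we grade them by giving $X$ the order $-\ell$.

\begin{lem}\label{floquet}
We have $\pt_XW=-\de T/T$, where $T$ has leading term $T_0$ and
\[T+\frac1T-2=\Xi\,\Phi.\]
Here $\Phi$ is a sum of monomials $y^{-N}X^i$ with $0\leq N\leq\ell$. For a suitable $x_0$,
\[\Phi=1+\eps+(\mbox{terms of order}>\ell),\]
where $\eps$ is a nonzero multiple of $y^{-N_1}X^{b-1}$ and has order $\ell-1$.
\end{lem}

\pf Let $r=1+h$. By (\ref{ric}), the matrix
$\left(\begin{smallmatrix}1+\eta+e&-e\\1&0\end{smallmatrix}\right)$ maps the vector
$(r,1)$ to $r\cdot(r^+,1)$. The shift by $\ell$ is now the identity. So the product of
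$\ell$ successive shifts of this matrix has the eigenvalues $\Pi=\prod_ar(x+a)$ and
$\Pi^*$. Its determinant is $\prod_ae(x+a)=1+O(1/X)$, which is independent of $y$. Its
trace is a polynomial of degree $\ell$ in $y$.

Put $T=\Pi/\sqrt{\Pi\Pi^*}$. Then $\de T/T=\sum_aU(x+a)$, and $T+1/T$ is a shift-invariant
polynomial in $y$. Its leading coefficient is $X^{-p}(1+O(1/X))$, and we choose $x_0$ to
make it $X^{-p}(1+O(X^{-2}))$. At $y=0$ the matrices fix the vector $(1,1)$, so the
constant term is $2+O(X^{-2})$. Hence $\Phi$ has the stated monomials, and those of
$\Phi-1$ with $N=0$ or $N=\ell$ have orders $2\ell,3\ell,\ldots$

The remaining monomials are those which survive in $\de\Phi=(T-1/T)\,\de T/(\Xi T)$. The
power sums $\sum_aa^j$ vanish for $j<\ell-1$. So $\de T/T$ has order at least $\ell-1$,
and its term of that order is $\pt_x^{\ell-1}U_0$. Now
\[U_0=\frac12\sum_{i\geq0}\binom{2i}i\left(-\frac1{16}\right)^i\xi^{i+1/2}.\]
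For $i=(\ell-1)/2-N_1$ the coefficient is nonzero, since $0\leq2i<\ell$. The corresponding
exponent of $x$ is $-p(i+\frac12)\equiv-1\pmod\ell$. Therefore $\pt_x^{\ell-1}U_0\neq0$.
The only monomial of order $\ell-1$ with $0\leq N\leq\ell$ is $y^{-N_1}X^{b-1}$. \qed

The next lemma is the form taken by Proposition \ref{rational} after reduction.

\begin{lem}\label{exact}
Let $0\leq k\leq2\ell-3$, and write $k=pN-j\ell$ with $0\leq N<\ell$. The part of $W$ of
order $k$ has the form $y^{-N}X^j\varrho\,Q(\Xi)$, where $Q$ is rational, with poles of
order $O(1)$ at $0,-4,\nf$ and no others. If the $X$-derivative of a function of this form
is a constant multiple of $y^{-N}X^{j-1}\Xi/\varrho$, then both the function and the
constant are zero.
\end{lem}

\pf Replace $X$ by $x^\ell$ in the part considered. The result is the reduction of
$\ell\Theta_{k+1}x^{-k}$, minus Taylor terms coming from the parts of lower order. These
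Taylor terms involve only $X$-derivatives, which are rational in $t^\ell$ by Lemma
\ref{floquet}. So the result is $y^{-N}x^{j\ell}\chi(t)$, where $\chi$ is odd and rational,
with poles of order $O(\ell)$ at $0,\pm1,\nf$ only. It is annihilated by $\pt_x$, so $\chi$
is a rational function of $t^\ell$. This proves the first statement.

For the second, note that $-1\leq j\leq p-1$. A pole of $Q$ at $-4$ would produce too high
a pole in the derivative, so $Q$ is a Laurent polynomial. We have
\[\pt_X(X^j\varrho\,\Xi^n)=X^{j-1}\frac{\Xi^{n+1}}\varrho
\left[(j-pn-p)\,\Xi+4\left(j-pn-\frac p2\right)\right].\]
The numbers occurring here are bounded, so they vanish modulo $\ell$ only if they vanish.
Suppose $Q\neq0$, with extreme exponents $n_-\leq n_+$. The two extreme terms of the
derivative cannot both vanish. So one of them vanishes, and the other is the given
multiple of $\Xi/\varrho$. Either $n_-=0$ and $j=p(n_++1)\geq p$, or $n_+=-1$ and
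$j=p(n_-+\frac12)\leq-p/2$. Both cases are excluded. \qed

\subsection{End of the proof of Theorem \ref{main}}
We first claim that, below the order $3\ell-3$, the series $\Phi-1$ has terms only in the
orders $\ell-1$, $2\ell-2$ and $2\ell$. Otherwise take a monomial of the lowest other
order. It has $0<N<\ell$, and no product of earlier terms has the same order. The part of
$\pt_XW$ of this order is then a nonzero multiple of the monomial times $\Xi/\varrho$,
which contradicts Lemma \ref{exact}. The terms of order $2\ell$ are annihilated by $\de$.
By Lemma \ref{exact} again, up to the order $2\ell-3$ we have
\[W=W_1+W_2+W_3,\qquad W_k\mbox{ of order }k(\ell-1)-\ell.\]

The term of $\Phi$ of order $2\ell-2$ is $\phi_2\eps^2$ for some constant $\phi_2$. The
term of order $3\ell-3$ will be needed only for $p=5$ and $p=10$. For $p=10$ we have
$3N_1<\ell$, and this term is $\phi_3\eps^3$. For $p=5$ we have $3N_1>\ell$, so it is a
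multiple of $\eps^3\Xi$, and we put $\phi_3=0$.

Let $G_k(s)$ be the coefficient of $\eps^k$ in
$((1+\eps+\phi_2\eps^2+\phi_3\eps^3)^s-1)/s$:
\[G_1=1,\qquad G_2=\phi_2+\frac{s-1}2,\qquad
G_3=\phi_3+\phi_2(s-1)+\frac{(s-1)(s-2)}6.\]
Since $\cD\ln T_0=\Xi/\varrho$, Taylor's formula for $\ln(T/T_0)$ gives
\begin{equation}\label{Wk}
\pt_XW_k=kN_1\,\eps^k\,G_k(\cD)\,\frac\Xi\varrho.
\end{equation}
For $p=5$ and $k=3$, a multiple of $\eps^3\Xi^2/\varrho$ must be added on the right. It
does not affect the leading power of $\Xi$. On the other hand, for any function $g$,
\begin{equation}\label{jk}
\pt_X\left(X\eps^kg(\Xi)\right)=\eps^k(j_k-p\cD)g,\qquad j_k=1+k(b-1).
\end{equation}

Take $k=2$, or $k=3$ and $p=10$, so that $kN_1<\ell$. Divide $G_k(s)$ by $j_k-ps$. By
(\ref{Wk}), (\ref{jk}) and Lemma \ref{exact}, the remainder $G_k(j_k/p)$ vanishes, and the
quotient gives $W_k$. Hence
\[\phi_2=\frac{p-2b+1}{2p},\qquad\mbox{and}\qquad\phi_3=\frac1{100}\quad\mbox{for }p=10.\]
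In the remaining cases, namely $k=1$, or $k=3$ and $p=5$, the number $j_k/p$ is not a
half-integer. Then (\ref{Wk}) determines the odd series $W_k$ term by term. In all cases
\[W_k=\frac{N_1}2\,X\,\Xi^{1/2}\eps^k\left(w_k+O(\Xi)\right),\qquad
w_k=\left.\frac{k\,G_k(s)}{j_k-ps}\right|_{s=1/2},\]
the quotient being simplified before it is evaluated. This gives
\[w_1=\frac2{2b-p},\qquad w_2=-\frac1p,\qquad
w_3=\frac1{20}\ \ (p=5),\qquad w_3=\frac3{200}\ \ (p=10).\]

The first three homogeneous parts of $W^2$ are $W_1^2$, $2W_1W_2$ and $W_2^2+2W_1W_3$. Up
to nonzero constants, their terms of highest degree in $X$ are
\begin{equation}\label{three}
w_1^2\,y^{\ell-2N_1}X^{2b-p},\quad 2w_1w_2\,y^{\ell-3N_1}X^{3b-1-p},\quad
(w_2^2+2w_1w_3)\,y^{\ell-4N_1}X^{4b-2-p}.
\end{equation}
The first two coefficients never vanish. The third is $-4/25$ for $p=5$ and $-1/200$ for
$p=10$.

By Lemma \ref{W}, $W^2$ contains no positive power of $X$, and its part independent of $X$
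is a square. The first term of that part must therefore be an even power of $y$. One of
these two requirements always fails:
\begin{itemize}
\item If $p\neq5,8,10,14$, the second term in (\ref{three}) has a positive power of $X$.
\item If $p=5$, the third term has the power $X^1$.
\item If $p=8$ or $14$, the first term of $W^2$ independent of $X$ is the second term in
(\ref{three}). Its exponent $\ell-3N_1$ is odd, because $N_1$ is even.
\item If $p=10$, the first term of $W^2$ independent of $X$ is the third term in
(\ref{three}). Its exponent $\ell-4N_1$ is odd.
\end{itemize}
So (E) is impossible for $p=5$ and for $p\geq7$, and Theorem \ref{main} is proved. \qed

\noindent{\bf Remarks :}
\begin{enumerate}
\item The degrees $3$, $4$ and $6$ escape because they admit no integer $b$ prime to $p$
with $1<b<p/2$. They are also the orders $p\geq3$ of the rotations of a plane lattice.
Differential operators on elliptic curves with these symmetries were studied by Etingof
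and Rains \cite{ER}.
\item The proof of Proposition \ref{spec} also applies to the integral representations of
\cite{GLRV}. Thus their cubic processes have property (S) for every $c>0$, and the theorem
excludes analogues of these families as well.
\item We used rationality only to know that the rates are meromorphic at infinity, with
Laurent coefficients in a finitely generated ring. By Eisenstein's theorem, the result
extends to algebraic rates which are meromorphic at infinity.
\item Two questions remain open. We do not know whether the degree six can be realized by
polynomial rates. Nor do we know whether the same restriction holds under the weaker
assumption that $\wti B$ and $D$ satisfy linear differential equations with polynomial
coefficients.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Ak} N. I. Akhiezer, {\sl The classical moment problem}, Oliver and Boyd,
Edinburgh (1965).
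\bibitem{BS} C. Berg and R. Szwarc, ``Symmetric moment problems and a conjecture of
Valent'', arXiv:1509.06540.
\bibitem{BV} C. Berg and G. Valent, ``The Nevanlinna parametrization for some
indeterminate Stieltjes moment problems associated with birth and death processes'',
{\sl Methods Appl. Anal.}, {\bf 1} (1994) 169--209.
\bibitem{Bo} I. Bochkov, ``Polynomial birth--death processes and the second conjecture of
Valent'', arXiv:1712.03571.
\bibitem{CI} Y. Chen and M. E. H. Ismail, ``Ladder operators and differential equations
for orthogonal polynomials'', {\sl J. Phys. A}, {\bf 30} (1997) 7817--7829.
\bibitem{ER} P. Etingof and E. Rains, ``On algebraically integrable differential operators
on an elliptic curve'', {\sl SIGMA}, {\bf 7} (2011) 062.
\bibitem{GLRV} J. Gilewicz, E. Leopold, A. Ruffing and G. Valent, ``Some cubic birth and
death processes and their related orthogonal polynomials'', arXiv:math-ph/0511089.
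\bibitem{GLV} J. Gilewicz, E. Leopold and G. Valent, ``New Nevanlinna matrices for
orthogonal polynomials related to cubic birth and death processes'',
{\sl J. Comput. Appl. Math.}, {\bf 178} (2005) 235--245.
\bibitem{IK} M. E. H. Ismail and E. Koelink, ``The $J$-matrix method'',
{\sl Adv. in Appl. Math.}, {\bf 46} (2011) 379--395.
\bibitem{Ka} N. M. Katz, ``Algebraic solutions of differential equations ($p$-curvature
and the Hodge filtration)'', {\sl Invent. Math.}, {\bf 18} (1972) 1--118.
\bibitem{Le} B. Ya. Levin, {\sl Distribution of zeros of entire functions},
Amer. Math. Soc., Providence (1964).
\bibitem{Ro} R. Romanov, ``Order problem for canonical systems and a conjecture of
Valent'', {\sl Trans. Amer. Math. Soc.}, {\bf 369} (2017) 1061--1078.
\bibitem{Va1} G. Valent, ``Co-recursivity and Karlin--McGregor duality for indeterminate
moment problems'', {\sl Constr. Approx.}, {\bf 12} (1996) 531--553.
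\bibitem{Va2} G. Valent, ``Indeterminate moment problems and a conjecture on the growth of
the entire functions in the Nevanlinna parametrization'', in {\sl Applications and
computation of orthogonal polynomials}, Birkh\"auser, Basel (1999) 227--237.
\end{thebibliography}
\end{document}
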